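# Potential-independent bounds on the inflaton excursion and the Barbero-Immirzi parameter in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

Limits on the Barbero-Immirzi parameter $\gamma$ from the duration of inflation have so far come from numerical sampling or from one trajectory selected by a fitted parameter. We derive limits that follow rigorously from the effective equations of loop quantum cosmology. They allow any potential, any further matter of non-negative density and pressure, and any exchange of energy between the two. The distance that the inflaton covers at densities above the inflationary scale is bounded by a complete elliptic integral, and this bound is optimal. Any further distance requires a stage of deflation, whose duration we bound from below by a slow-roll integral. With radiation present, this gives limits on $\gamma$ that hold for every solution and need no measure. For a radiation-dominated contraction we find $\gamma\le1.7\times10^3\,r^{-1/3}e^{-\Delta\phi/(\sqrt6M_{\rm Pl})}$, where $r$ is the tensor-to-scalar ratio and $\Delta\phi$ is the distance the inflaton must climb. The corresponding limits for the quartic and sextic models are $0.084$ and $0.0066$. Without radiation, a monotone virial quantity gives two-sided probability bounds for a class of potentials containing the monomials and the T-models. In the cases evaluated, they fix the 95% limit on $\gamma$ within a factor of three.

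## I. Introduction

Inflation accounts for the observed primordial spectrum, but it does not explain how the inflaton came to be high on its potential. Loop quantum cosmology (LQC) offers an explanation [1]. The singularity is replaced by a bounce at a density $\rho_c\propto\gamma^{-3}$, and the preceding contraction drives the field away from its minimum. The displacement grows roughly as the logarithm of the bounce density [2,3]. A large $\gamma$ therefore leaves too little inflation.

The earliest limits required only that $\rho_c$ exceed the inflationary density, giving $\gamma\lesssim10^3$ [4]. Linsefors and Barrau [3] sampled the oscillation phase in the remote past and found $\gamma<10.1$ at 95% confidence for the quadratic potential. Later numerical studies of the duration of inflation included other potentials, shear and radiation [5,6] and other measures [7].

Barboza, Levy, Graef and Ramos [8] gave an analytical treatment. They assign a single bounce value to the inflaton by fitting an average ratio $\bar\alpha=1/3$ of potential to kinetic energy. This gives $\gamma\lesssim0.46$, $0.1$ and $1.15$ for the quartic, sextic and large-field Higgs-like potentials. Levy and Ramos [9] extended the method to $\alpha$-attractors.

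These estimates describe one trajectory, whereas the bounce value has a distribution [3,7]. Some solutions climb far up the potential during a stage of slow-roll contraction, called deflation, and they inflate for much longer. An exclusion limit must control these solutions. The estimates of Refs. [8,9] also leave out radiation and other matter.

In this paper we treat all solutions at once, without a fitted parameter. We bound the distance that the bounce can supply and prove that the remainder requires deflation. Deflation amplifies any radiation present, which turns this statement into a measure-free limit on $\gamma$. When there is no radiation we bound its probability instead.

We use the hyperbolic parametrization of the density due to Muslimov [10], the Liouville measure [11,12], the $e^{-3N}$ suppression found by Gibbons and Turok [13], and a virial identity whose time average is standard [14]. Field distances in bouncing models are also discussed, phenomenologically, in Ref. [15].

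Section II introduces the equations and models. Section III derives the dynamical inequalities, and Sec. IV gives the main results. Section V evaluates the limits on $\gamma$, and Sec. VI concludes. The numerical inputs are listed in the Appendix.

## II. Theoretical Basis

We set $8\pi G=M_{\rm Pl}^{-2}=1$. The total density and pressure are

$$\rho=\tfrac12\dot\phi^2+V+\rho_f,\qquad p=\tfrac12\dot\phi^2-V+p_f ,$$

with $V\ge0$ of class $C^2$. The additional matter is arbitrary, apart from $\rho_f\ge0$ and $p_f\ge0$. The flat effective equations of LQC [1] can be written as

$$\rho=\rho_c\sin^2\beta,\qquad H=-\sqrt{\frac{\rho_c}{3}}\,\sin\beta\cos\beta,\qquad \dot\beta=\sqrt{\frac{3}{\rho_c}}\,\frac{\rho+p}{2},\qquad \rho_c=\frac{2\sqrt3}{\gamma^3}. \tag{2.1}$$

They imply $H^2=\rho(1-\rho/\rho_c)/3$ and conservation of the total energy. The angle $\beta\in(0,\pi)$ never decreases, and the bounce occurs at $\beta=\pi/2$. We do not assume a separate equation for $\phi$ unless stated.

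Define

$$s=\sqrt{\tfrac32}\,\phi,\qquad \ell=\frac12\frac{d\ln V}{ds},\qquad x=\frac{\dot\phi}{\sqrt{2\rho}},\qquad u=\sqrt{1-\frac V\rho}=\tanh\psi,$$

$$c=\cos\beta,\qquad \sigma=\ln\tan\frac\beta2,\qquad q=\frac{\rho+p}{2\rho},\qquad N=-\ln a .$$

Then $\rho=\rho_c/\cosh^2\sigma=V\cosh^2\psi$. A prime denotes $d/d\tau$, with $d\tau=\sqrt{3\rho}\,dt$. Equation (2.1) gives

$$s'=x,\qquad N'=\frac c3,\qquad \sigma'=q,\qquad (\ln\rho)'=2cq,\qquad u\psi'=cq-\ell x. \tag{2.2}$$

The conditions on the additional matter give $|x|\le u$ and $\rho+p\ge\dot\phi^2+\rho_f=\rho(x^2+u^2)$. Hence $q\ge u|x|$, and

$$\sigma'\ge u|x|, \tag{2.3}$$

$$\psi'\ge|x|\left(c-\frac{|\ell|}{u}\right)\qquad\text{during contraction}. \tag{2.4}$$

### A. Models and the required field value

Let $s_*$ be a field value that the inflaton must reach, and let $s_0<s_*$ be a reference point, normally the minimum. We assume only that $0<V\le V_*\equiv V(s_*)<\rho_c$ on $(s_0,s_*]$. We write

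$$k'^2=V_*/\rho_c,\qquad k^2=1-k'^2 ,$$

where $k'$ is the complementary modulus and not a derivative.

A solution is *successful* if it goes from $s_0$ to $s_*$. We denote its first arrival at $s_*$ by $t_*$. The last earlier times at which it passes $s_0$ and an intermediate point $s_1$ are $t_0$ and $t_1$.

Let $L(s)>0$ be a non-increasing function with $L\ge|\ell|$ on $(s_0,s_*]$, and define

$$F(s)=\int_{s_0}^{s}\frac{d\tilde s}{3L(\tilde s)},\qquad F(s)=0\ \text{ for }s\le s_0 . \tag{2.5}$$

Our examples are the monomial, Higgs-like and Starobinsky potentials of Ref. [8] and the T-model of Ref. [9]. For these we can take $L=\ell$, so that $F$ is the usual slow-roll *e*-fold integral.

## III. Background Dynamics in LQC

### A. The high-density regime

Consider a successful solution on $[t_0,t_*]$. While $\rho\ge V_*$ we have $u^2\ge1-k'^2\cosh^2\sigma$. By Eq. (2.3), the distance covered in this regime is at most

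$$\int_{k'\cosh\sigma\le1}\frac{d\sigma}{\sqrt{1-k'^2\cosh^2\sigma}}=\int_{-\pi/2}^{\pi/2}\frac{d\vartheta}{\sqrt{1-k^2\sin^2\vartheta}}=2K(k), \tag{3.1}$$

where $\tanh\sigma=k\sin\vartheta$. At most $K(k)$ is covered after the bounce.

For explicit constants we will assume $\rho_c\ge100V_*$. The inequality $K(k)<(1+k'^2/4)\ln(4/k')$ [16] then gives

$$K(k)<\ln(4/k')+0.01. \tag{3.2}$$

We also need the distance covered from a given density onward. Suppose that $\rho_c\ge100V_*$ and that the universe is contracting at time $t_a$ with $\rho\ge\rho_a$. Split $|x|=u|x|+(1-u)|x|$ up to the bounce.

- By Eq. (2.3), the first term contributes at most $\operatorname{arccosh}\sqrt{\rho_c/\rho_a}<\ln(2\sqrt{\rho_c/\rho_a})$.
- Where $\rho\ge10V_*$, the second term is at most $(u^{-1}-1)\sigma'\le0.55\,k'^2\cosh^2\!\sigma\;\sigma'$. Its integral is below $0.033$, because $\int_0^{\bar\sigma}\cosh^2\sigma\,d\sigma\le0.6\cosh^2\bar\sigma$.

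Adding the distance after the bounce gives

$$\int_{t_a}^{t_*}|ds|\le\ln\frac{8\rho_c}{\sqrt{\rho_aV_*}}+0.05+\int(1-u)|x|\,d\tau. \tag{3.3}$$

The last integral runs over the part of the contraction after $t_a$ in which $\rho<10V_*$. There $c\ge c_0\equiv\sqrt{0.9}$.

To bound this integral, suppose that $|\ell|\le\ell_1$ on $[s_1,s_*]$. Choose $u_1$ such that

$$b\equiv\ell_1/c_0<u_1<1,\qquad \rho_1\equiv\frac{V(s_1)}{1-u_1^2}\le10V_* . \tag{3.4}$$

If $u\ge u_1$ at $t_1$, Eq. (2.4) keeps $u\ge u_1$ in this part of the contraction. It also bounds the integral by

$$D=\int_{u_1}^1\frac{u\,du}{(1+u)(c_0u-\ell_1)}=\frac{1}{c_0+\ell_1}\left[\ln\frac2{1+u_1}+b\ln\frac{1-b}{u_1-b}\right]. \tag{3.5}$$

A successful solution is therefore either contracting with $u<u_1$ at $t_1$, or it satisfies

$$s_*-s_1\le\ln\frac{8\rho_c}{\sqrt{\rho_1V_*}}+D+0.05. \tag{3.6}$$

### B. The deflationary regime

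Now let the universe contract with $\rho\le V_*$, so that $c\ge k$. Set $Y=s-\psi/k$. Equation (2.4) and $|x|\le u$ give

$$Y'\le x-\frac ck|x|+\frac{|\ell|}{k}\le\frac{|\ell|}{k}\le\frac{3L(s)}{k^2}N' .$$

Since $Y\le s$ and $L$ is non-increasing,

$$k^2\,[F(Y)]'\le N'. \tag{3.7}$$

No slow-roll approximation enters here.

The variable $\psi$ need not be differentiable where $u=0$. To cover such instants, define $\psi_\delta$ by $(1+\delta)\rho=V\cosh^2\psi_\delta$, and let $u_\delta=\tanh\psi_\delta>u$. Then $\psi_\delta'\ge c|x|u/u_\delta-|\ell|$. As $\delta\to0$, the term $|x|u/u_\delta$ tends boundedly to $|x|$, which gives the integrated form of Eq. (3.7).

### C. Setting the initial conditions

In this subsection $\rho_f=0$, and $\phi$ obeys the Klein-Gordon equation.

Let $h=\sqrt{\rho_c/3}\,\beta$, so that $\dot h=\dot\phi^2/2$ and $d\rho/dh=-6H$. A variation within a family of solutions satisfies

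$$\frac d{dt}\big(\dot\phi\,\delta\phi-2\delta h\big)=-3H\dot\phi\,\delta\phi-\delta\rho=-3H\big(\dot\phi\,\delta\phi-2\delta h\big).$$

Thus $a^3(\dot\phi\,\delta\phi-2\delta h)$ is conserved. It also vanishes when the variation is a time shift.

We start the contracting solutions with $a=1$ on the closed curve $\rho=\rho_i$ around the minimum. We weight them with the Liouville measure

$$dP=|\dot\phi\,d\phi|/I_i,\qquad I_i=\oint|\dot\phi\,d\phi| .$$

For the quadratic potential, Ref. [7] found numerically that this measure and the uniform phase of Ref. [3] give closely similar distributions at the bounce. By the conservation law, the probability of crossing a fixed field value in a given direction during contraction is

$$dP=2w\,dh=\frac{w\,d\rho}{c\sqrt{3\rho}},\qquad w=\frac{a^3}{I_i}. \tag{3.8}$$

To take the limit $\rho_i\to0$ we need a bound on $w$. Consider even potentials with

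$$V/M\to1\ \text{ as }s\to0,\qquad M=\lambda s^{2n},\quad n\ge1,\qquad 0<s\ell\le n\ \text{ for }s\neq0. \tag{3.9}$$

This class contains the monomials and the T-models. Define $s_M$ by $M(s_M)=\rho$. The action of an oscillation in the potential $M$ is

$$I_M=\frac{8B_n}{\sqrt3}\sqrt\rho\,s_M\propto\rho^{(n+1)/2n},\qquad B_n=\int_0^1\sqrt{1-y^{2n}}\,dy .$$

Write $z^2=V/\rho=1-x^2$ and $G(s)=\int_0^s2\tilde sV\,d\tilde s$. The equations of motion give $x'=z^2(cx-\ell)$ and $c'=-(1-c^2)x^2$. Hence

$$\begin{aligned}
[2n\ln(a^3I_M)]'&=2c\,(x^2-nz^2),\\
(2csx)'&=2cx^2-2cs\ell z^2-2sx\,(1-c^2-z^2),\\
(s^2\rho/\rho_c)'&=2sx(1-c^2)+2cx^2s^2\rho/\rho_c,\\
(G/\rho)'&=2sxz^2-2cx^2G/\rho .
\end{aligned}$$

The combination $W=2n\ln(a^3I_M)-2csx-s^2\rho/\rho_c+G/\rho$ therefore obeys

$$W'=-2c\left[z^2(n-s\ell)+x^2\,\frac{s^2\rho}{\rho_c}+x^2\,\frac G\rho\right]\le0 \tag{3.10}$$

throughout the contraction.

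Initially $W=2n\ln I_i+o(1)$, uniformly on the curve as $\rho_i\to0$. The condition $s\ell\le n$ also implies $G\ge s^2V/(n+1)$. We obtain

$$w\le\frac{1+o(1)}{I_M(\rho)}\exp\left[\frac{csx}{n}-\frac{s^2z^2}{2n(n+1)}+\frac{s^2\rho}{2n\rho_c}\right]. \tag{3.11}$$

## IV. Results

### A. Arbitrary potential and matter content

**Theorem 1.** *Let $s_0<s_1\le s_*-2K(k)$. Every successful solution is contracting at $t_1$ with $\rho\le V_*$, and*

$$N(t_1)-N(t_0)\ge k^2F(s_d),\qquad s_d=s_1-\frac1k\operatorname{arccosh}\sqrt{\frac{V_*}{V(s_1)}} . \tag{4.1}$$

*The length $2K(k)$ cannot be reduced.*

*Proof.* We have $\rho(t_*)\ge V_*$, and $\sigma$ is monotone. If the first assertion failed, the motion from $t_1$ to $t_*$ would use only a proper part of the range in Eq. (3.1). It would then cover less than $2K$, a contradiction.

Equation (3.7) therefore holds on $[t_0,t_1]$. Integrating it with $Y(t_0)\le s_0$ and $Y(t_1)\ge s_d$ gives Eq. (4.1).

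For $V\equiv V_*$ and $\rho_f=0$, the distance covered at $\rho>V_*$ equals $2K$. So no shorter length has the stated property. ∎

### B. Contraction with radiation

Let the additional matter include radiation with $a^4\rho_r$ non-decreasing. This covers conserved radiation and radiation produced by the inflaton.

**Theorem 2.** *Assume $\rho_c\ge100V_*$.*

*(a) Suppose that $\rho_r(t_0)\ge\eta V_*$ for some $\eta>0$. Let $s_1\in(s_0,s_*)$ be such that $k^2F(s_d)>\frac14\ln(1/\eta)$ when evaluated at $k^2=0.99$. Then success requires*

$$\gamma^3<\frac{57}{V_*}\,e^{-(s_*-s_1)} . \tag{4.2}$$

*(b) Let $\ddot\phi+(3H+\Upsilon)\dot\phi+V_{,\phi}=0$ with any $\Upsilon\ge0$, and write $\rho_\phi=\dot\phi^2/2+V$. Suppose that*

$$\rho_r^3\ge10V_*\rho_\phi^2 \tag{4.3}$$

*at some instant of the contraction no later than $t_0$. Then success requires*

$$\gamma^3<\frac{150}{V_*}\,e^{-(s_*-s_0)} . \tag{4.4}$$

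*Proof.* (a) The quantity $k^2F(s_d)$ is non-decreasing in $k$. If $2K\le s_*-s_1$, Theorem 1 gives both $\rho(t_1)\le V_*$ and

$$\rho_r(t_1)\ge\eta V_*e^{4k^2F(s_d)}>V_* ,$$

which is impossible. Hence $s_*-s_1<2K$, and Eq. (3.2) gives Eq. (4.2).

(b) During contraction,

$$\frac{d}{dt}(a^6\rho_\phi)=a^6(6HV-\Upsilon\dot\phi^2)\le0 .$$

So $\rho_r^3/\rho_\phi^2$ is non-decreasing, and Eq. (4.3) persists until the bounce. With $g=\sqrt{\rho_r/10V_*}$ this gives $x^2\le g/(1+g)$. The growth of the radiation gives $(\ln g)'\ge2c/3$.

While $\rho\le10V_*$ we have $g\le1$ and $c\ge c_0$. The distance covered in that stage is therefore at most

$$\frac{3}{2c_0}\int_0^1\frac{dg}{\sqrt{g(1+g)}}=\frac{3\operatorname{arcsinh}1}{c_0}<2.788 .$$

Equation (3.3) with $\rho_a=10V_*$ bounds the rest of the distance. Together they give $s_*-s_0<\ln(\rho_c/V_*)+3.767$, which implies Eq. (4.4). ∎

### C. Contraction without radiation

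Let $P$ be the probability of success for the ensemble of Sec. III C. For any potential, take $s_0$ at the right edge of the initial curve. Theorem 1 and Eq. (3.8) then give

$$P\le\frac{2\sqrt{V_*/3}}{k\,I_i}\,e^{-3k^2F(s_d)} . \tag{4.5}$$

The prefactor diverges as $\rho_i\to0$. For the class (3.9), the monotone quantity $W$ removes this defect. In that class we count arrival at either of $\pm s_*$ as success. Upper and lower bounds on $P$ below refer to its upper and lower limits as $\rho_i\to0$.

Choose $s_1$ and $u_1$ as in Eq. (3.4), and define

$$z_1=\sqrt{1-u_1^2},\qquad \zeta=\left[\frac{M(s_1)}{V(s_1)}\right]^{1/2n},\qquad \kappa=\frac{e^{s_1^2\rho_1/2n\rho_c}}{\sqrt{1-\rho_1/\rho_c}},$$

$$E=\frac{s_1u_1}{n}-\frac{s_1^2z_1^2}{2n(n+1)},\qquad \Lambda=z_1\left[\frac{s_1}{nu_1}+\frac{s_1^2}{n(n+1)}\right],$$

$$P_1=\frac{\kappa\,\zeta\,z_1^{1/n-1}\,e^{E}}{2B_ns_1\Lambda}\left[1-e^{-\Lambda(1-z_1)}\right]. \tag{4.6}$$

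**Theorem 3.** *Assume Eq. (3.9) and $\rho_c\ge100V_*$.*

*(a) We have $P\le P_1$ whenever*

$$\gamma^3>\gamma_+^3\equiv\frac{16\sqrt3}{\sqrt{\rho_1V_*}}\;e^{-(s_*-s_1-D-0.05)} . \tag{4.7}$$

*(b) Let $s_2>0$ and $\rho_2=M(s_2)\le V_*$, and suppose that $\operatorname{arccosh}\sqrt{\rho_c/V_*}>s_1$. We have $P\ge1-n/(2B_ns_2)-P_1$ whenever*

$$\gamma^3\le\gamma_-^3\equiv\frac{7.8\sqrt3}{\sqrt{\rho_2V_*}}\;e^{-s_*} . \tag{4.8}$$

*Proof.* Let $A_1$ be the event that the field passes $s_1$ or $-s_1$ outward, during contraction, with $u<u_1$.

At $s_1$ we have $1/s_M=\zeta z^{1/n}/s_1$ and $d\rho/\rho=2n\,ds_M/s_M$. Equations (3.8) and (3.11), summed over the two sides, give

$$P(A_1)\le\frac{\kappa\zeta}{2B_ns_1}\int_{z_1}^1z^{1/n-1}\exp\left[\frac{s_1\sqrt{1-z^2}}{n}-\frac{s_1^2z^2}{2n(n+1)}\right]dz .$$

The exponent is concave in $z$, with value $E$ and slope $-\Lambda$ at $z_1$. Replacing it by its tangent, and $z^{1/n-1}$ by its value at $z_1$, gives $P(A_1)\le P_1$.

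(a) For $\gamma>\gamma_+$, Eq. (3.6) is violated. Every successful solution therefore belongs to $A_1$.

(b) Let $A_2$ be the event that $s$ vanishes during contraction at a density above $\rho_2$. At $s=0$, Eq. (3.11) reads $w\le(1+o(1))/I_M$. Moreover, for $n\ge1$,

$$\sin^{-1-1/n}\beta\le\frac{d}{d\beta}\left(-n\cos\beta\,\sin^{-1/n}\beta\right).$$

Integrating Eq. (3.8) over both directions gives $P(A_2)\le n/(2B_ns_2)$.

It remains to show that a solution outside $A_1\cup A_2$ succeeds. Suppose that it does not. Its last zero before the bounce has $\rho\le\rho_2$, and by symmetry we may assume that the field then moves to $s>0$. Since $V_{,\phi}>0$ there and $H$ is bounded, it reaches a turning point $s_t<s_*$.

At that point $|\sigma|=R(V(s_t))$, where $R(\rho)=\operatorname{arccosh}\sqrt{\rho_c/\rho}$. Also $\sigma'=x^2\le|s'|$, so any distance covered is at least the corresponding increase of $\sigma$. There are two cases.

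- *The turn occurs at or after the bounce.* Then
$$s_t\ge R(\rho_2)+R(V_*)\ge\ln\frac{3.9\rho_c}{\sqrt{\rho_2V_*}}\ge s_* ,$$
a contradiction.
- *The turn occurs before the bounce.* The field then moves back but does not reach zero before the bounce. Hence $s_t\ge R(V(s_t))>R(V_*)>s_1$. The solution thus passed $s_1$ outward, with $u\ge u_1$ because it lies outside $A_1$. Equation (2.4) keeps $u\ge u_1$ until $\rho=10V_*$. From then until the bounce, $u>0$ because $V\le V_*$. So the field cannot have turned, again a contradiction. ∎

## V. Constraining the Barbero-Immirzi parameter

### A. A limit in terms of observables

Whatever the treatment of perturbations, the inflaton must reach the value at which the pivot scale leaves the horizon. At that value the slow-roll normalization gives $V_*=\frac{3\pi^2}{2}A_sr$, with $A_s=2.105\times10^{-9}$. Theorem 2(b) becomes

$$\gamma<1.7\times10^3\;r^{-1/3}\exp\left(-\frac{\Delta\phi}{\sqrt6\,M_{\rm Pl}}\right), \tag{5.1}$$

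where $\Delta\phi$ is the distance from the minimum to the pivot value. The shape of the potential does not appear. The requirement $\rho_c>V_*$ alone gives the factor $r^{-1/3}$, but not the exponential.

### B. Results for specific potentials

To compare with Ref. [8], we adopt its requirement of 81 *e*-folds from the bounce to the end of inflation, about four of which are preinflationary. We therefore fix $s_*$ by 77 *e*-folds in the slow-roll integral. Both this integral and the normalization of $V$ presuppose $\rho_c\gg V_*$. All limits below refer to the range $\rho_c\ge100V_*$.

Let $\gamma_{95}$ be the supremum of the values of $\gamma$ in this range for which $P\ge5\%$. We choose $s_1$ and $u_1$ so that $P_1<0.05$, and set $s_2=n/(1.8B_n)$. Theorem 3 then gives $\gamma_-\le\gamma_{95}\le\gamma_+$.

**Table I.** Limits on $\gamma$. The two columns with radiation hold for every solution that meets the stated condition.

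| Model | Earlier estimate (inflaton only) | No radiation: $\gamma_{95}$ | Trace of radiation, $\eta=10^{-12}$ | Radiation dominated, Eq. (4.3) |
|---|---|---|---|---|
| Quadratic | see text | 3.2 to 7.1 | $<26$ | $<2.4$ |
| Quartic | 0.46 [8] | 0.31 to 0.78 | $<3.1$ | $<0.084$ |
| Sextic | 0.1 [8] | 0.060 to 0.171 | $<0.66$ | $<0.0066$ |
| T-model, $\alpha=10$ | 51.2 [9] | 41 to 92 | $<302$ | $<41$ |
| Higgs-like, large field, $v=4m_{\rm Pl}$ | 1.15 [8] | not covered | $<12$ | $<0.90$ |

Without radiation, the earlier estimates lie inside our intervals. Our upper ends are numerically weaker than those estimates, but they are proved and carry a confidence level. Reference [9] uses a somewhat different *e*-fold threshold, so that comparison is only indicative.

As a check, we can use the mass and the 65-*e*-fold criterion of Ref. [3]. We then find $5.9\le\gamma_{95}\le13.0$, which contains the value $10.1$ obtained there by sampling.

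For a radiation-dominated contraction, the limits are stronger than the earlier estimates in Table I. The black-hole value $\gamma\simeq0.2375$ is then excluded for the quartic and sextic models, for every solution. For the sextic model it is also excluded at 95% confidence without radiation.

For the Starobinsky potential, the estimate $\gamma\sim10^3$ of Ref. [8] corresponds to $\rho_c\approx40V_*$. This lies outside our range, and we do not improve it. We can, however, bound the duration of inflation at $\gamma=0.2375$. In this model

$$F=\tfrac34\left(e^{2s/3}-1\right)-\tfrac s2 .$$

The choice $s_1=4.2$ gives $F(s_d)>7.03$, which suffices for $\eta=10^{-12}$. With $V_0=1.497\times10^{-13}m_{\rm Pl}^4$, the proof of Theorem 2(a) gives $s_*<4.2+2K<35.65$. No solution with this much radiation has more than $1.6\times10^{10}$ slow-roll *e*-folds. The single-trajectory estimate of Ref. [8] is $1.1\times10^9$.

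## VI. Conclusions

At densities above $V_*$, the LQC bounce moves the inflaton by at most $\sqrt{8/3}\,K(k)\,M_{\rm Pl}$. This holds for any potential bounded by $V_*$ along the path and for any additional matter of non-negative density and pressure. A longer excursion requires the deflation quantified in Eq. (4.1).

With radiation, these facts give limits on $\gamma$ that do not depend on a measure. If radiation dominates the contraction in the sense of Eq. (4.3), the limit involves only $V_*$ and the distance to be climbed. Without radiation, the monotone quantity (3.10) replaces the fitted trajectory of Refs. [8,9] by two-sided probability bounds.

The results assume the flat isotropic effective equations. Anisotropy is covered only to the extent that it can be modeled as a stiff fluid. The required field value and the normalization of the potential are taken from the slow-roll formulas, as in Ref. [8]. It remains open to extend Eq. (3.10) to asymmetric wells, and Theorem 1 to the full Bianchi I dynamics.

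## Appendix: Numerical inputs

All numbers are evaluations of the closed formulas above. The limits in Table I are rounded in the conservative direction.

The monomial and Higgs-like normalizations are those of Ref. [8], converted with $m_{\rm Pl}^2=8\pi$. The T-model is normalized to $A_s$ at 60 *e*-folds. Inflation ends where $3\ell^2=1$. The slow-roll integrals are

- $F=s^2/6n$ for the monomials,
- $F=7.5\,[\cosh(2s/\sqrt{90})-1]$ for the T-model,
- $F=(s^2-s_0^2)/12-(s_0^2/6)\ln(s/s_0)$ for the Higgs-like model, with $s_0=24.56$.

For $\eta=10^{-12}$, Theorem 2(a) requires $F(s_d)>6.98$.

**Table II.** Inputs for Theorem 2.

| Model | $V(s)$ | $s_*$ | $V_*$ | $s_1$ | $F(s_d)$ |
|---|---|---|---|---|---|
| Quadratic | $1.135\times10^{-11}s^2$ | 21.564 | $5.28\times10^{-9}$ | 8.2 | 7.19 |
| Quartic | $1.526\times10^{-14}s^4$ | 30.594 | $1.337\times10^{-8}$ | 11.8 | 7.04 |
| Sextic | $8.966\times10^{-18}s^6$ | 37.590 | $2.529\times10^{-8}$ | 14.8 | 7.09 |
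| T-model | $1.022\times10^{-9}\tanh^2(s/\sqrt{90})$ | 14.794 | $8.57\times10^{-10}$ | 7.0 | 7.03 |
| Higgs-like | $2.649\times10^{-15}(s^2-s_0^2)^2$ | 48.529 | $8.13\times10^{-9}$ | 33.3 | 7.15 |

**Table III.** Inputs for Theorem 3. In every case $\ell_1=\ell(s_1)$ and $\kappa<1.01$. Also $R(V_*)>6>s_1$ for $\gamma\le\gamma_-$.

| Model | $B_n$ | $\zeta$ | $s_1$ | $u_1$ | $D$ | $P_1$ | $s_2$ |
|---|---|---|---|---|---|---|---|
| Quadratic | 0.7854 | 1 | 2.5 | 0.59 | 0.556 | $<0.047$ | 0.707 |
| Quartic | 0.8740 | 1 | 4.0 | 0.67 | 0.560 | $<0.049$ | 1.271 |
| Sextic | 0.9107 | 1 | 5.5 | 0.72 | 0.515 | $<0.0493$ | 1.830 |
| T-model | 0.7854 | 1.023 | 2.5 | 0.59 | 0.523 | $<0.048$ | 0.707 |

## References

[1] A. Ashtekar and P. Singh, Class. Quantum Grav. **28**, 213001 (2011).

[2] Y.-S. Piao and Y.-Z. Zhang, arXiv:gr-qc/0407027.

[3] L. Linsefors and A. Barrau, Phys. Rev. D **87**, 123509 (2013), arXiv:1301.1264.

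[4] J. Mielczarek, arXiv:0908.4329; J. Mielczarek, M. Kamionka, A. Kurek and M. Szydłowski, JCAP **07** (2010) 004.

[5] K. Martineau, A. Barrau and S. Schander, arXiv:1701.02703.

[6] L. N. Barboza, L. L. Graef and R. O. Ramos, arXiv:2009.13587.

[7] S. Bedić and G. Vereshchagin, arXiv:1807.06554.

[8] L. N. Barboza, G. L. L. W. Levy, L. L. Graef and R. O. Ramos, arXiv:2206.14881.

[9] G. L. L. W. Levy and R. O. Ramos, arXiv:2404.10149.

[10] A. G. Muslimov, Class. Quantum Grav. **7**, 231 (1990).

[11] G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. B **281**, 736 (1987); G. N. Remmen and S. M. Carroll, arXiv:1309.2611.

[12] A. Ashtekar and D. Sloan, arXiv:1103.2475.

[13] G. W. Gibbons and N. Turok, Phys. Rev. D **77**, 063516 (2008).

[14] M. S. Turner, Phys. Rev. D **28**, 1243 (1983).

[15] M. Postolak, arXiv:2605.12579.

[16] NIST Digital Library of Mathematical Functions, §19.9(i).
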